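\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Dd}{\mathbf{D}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ddiv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Equivalence of two effective adjunction conjectures]{A short proof of the equivalence of two effective adjunction conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Liu, and Xue proved that the effective adjunction conjecture of Prokhorov and Shokurov is equivalent, in each relative dimension, to Li's version for real coefficients. Their argument goes through the minimal model program for algebraically integrable foliations.

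We give a short proof that involves only usual pairs. We show that taking the moduli part commutes with every $\Qq$-linear map $\Rr\to\Rr$ that fixes $1$ and moves the horizontal coefficients by less than a uniform constant. This can be checked at one divisor of the base at a time.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\mathbb C$.

The effective adjunction conjecture of Prokhorov and Shokurov predicts that a bounded multiple of the moduli part of an lc-trivial fibration is base-point-free. We state it in the form used in \cite{HLX25}, whose conventions are recalled in Section \ref{sec: prelim}.

\begin{conj}[{\cite[Conjecture 7.13]{PS09}}]\label{conj: ps}
Fix a positive integer $d$ and a finite set $\Gamma\subset\Qq$. There is a positive integer $I=I(d,\Gamma)$ such that $I\Mm$ is base-point-free whenever $\Mm$ is the moduli part of an lc-trivial fibration of relative dimension $d$ with horizontal coefficients in $\Gamma$.
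\end{conj}

The case $d=1$ is \cite[Theorem 8.1]{PS09}; for $d=2$, see the references in \cite[proof of Proposition 4.3]{FX26}. The non-effective statement was proved by Bakker, Filipazzi, Mauri, and Tsimerman \cite{BFMT25}, and uniform bounds on the denominators of the moduli part appear in the recent preprints \cite{OAI26,HuLS26}.

When the horizontal coefficients are irrational, $\Mm$ need not have an integral multiple. For this situation Li proposed to ask for a convex combination of free divisors instead.

\begin{defn}[{\cite[Definition 3.4]{Li20}}]
Given $\Gamma_0\subset(0,1]$, a b-divisor is \emph{$\Gamma_0$-base-point-free} if it equals $\sum_{i=1}^k a_i\Dd_i$, where each $\Dd_i$ is a base-point-free b-divisor, $a_i\in\Gamma_0$, and $\sum_{i=1}^k a_i=1$.
\end{defn}

\begin{conj}[{\cite[Conjecture 3.5(1)]{Li20}, as strengthened in \cite[Conjecture 1.3]{HLX25}}]\label{conj: li}
Fix a positive integer $d$ and a DCC set $\Gamma\subset[0,1]$. There are a positive integer $I$ and a finite set $\Gamma_0\subset(0,1]$, determined by $d$ and $\Gamma$, such that $I\Mm$ is $\Gamma_0$-base-point-free whenever $\Mm$ is the moduli part of an lc-trivial fibration of relative dimension $d$ with horizontal coefficients in $\Gamma$.
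\end{conj}

Li deduced a weak form of Conjecture \ref{conj: li} from Conjecture \ref{conj: ps}. The full comparison is due to Han, Liu, and Xue, and our purpose is to give a simpler proof of it.

\begin{thm}[{\cite[Theorem 1.4]{HLX25}}]\label{thm: main}
Let $d$ be a positive integer. Conjecture \ref{conj: ps} holds in relative dimension $d$ if and only if Conjecture \ref{conj: li} does.
\end{thm}

Together with \cite[Theorem 8.1]{PS09}, this gives the following.

\begin{cor}[{\cite[Corollary 1.5]{HLX25}}]
Conjecture \ref{conj: li} is true in relative dimension one.
\end{cor}

\noindent\textit{Idea of the proof}. As in \cite{HLX25}, we write $\Mm$ as a convex combination, with fixed weights, of moduli parts of fibrations with fixed rational horizontal coefficients. Without uniformity, such decompositions appear in \cite{Hu20} and \cite[Theorem 2.23]{JLX22}. To obtain uniformity, \cite{HLX25} constructs one model on which all the relevant moduli parts descend and become log canonical divisors of a foliation. This requires an equidimensional toroidal model, the foliated minimal model program, a uniform polytope theorem for foliations, and a descent theorem for the moduli part \cite{ACSS21,CHLX23,DLM23}.

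We use none of these, because no common model is needed. Let $f\colon(X,B)\to Z$ be an lc-trivial fibration. Take a $\Qq$-linear map $\varphi\colon\Rr\to\Rr$ with $\varphi(1)=1$, close to the identity on the horizontal coefficients, and apply it to all coefficients of $B$. It suffices to show that, for each prime divisor $D$ over $Z$, the lc threshold $t$ over the generic point of $D$ changes to $\varphi(t)$. After adding $tf^*D$ to $B$, we may assume that $t=0$. Near the generic point of $D$ there is then a crepant lc model whose vertical coefficients all equal $1$ (Lemma \ref{lem: model}). By Nakamura's perturbation theorem in dimension $d+1$, this model stays lc in codimension $d+1$ after applying $\varphi$ (Lemma \ref{lem: codim}). So the threshold stays $0$. The model depends on $D$, but the permitted size of the perturbation does not.

Apart from standard facts, we use three results about usual pairs, stated in Section \ref{sec: results}. Two of them, the global ACC and Nakamura's theorem, are also used in \cite{Li20} and \cite{HLX25}. The third is Birkar's theorem on contracting very exceptional divisors.

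The individual techniques have precedents. Computing the discriminant in codimension one by hyperplane cuts is classical \cite[Remark 7.3]{PS09}. Dlt models containing a reduced fibre in the boundary are studied over curves in \cite{KNX18}, and a related local argument bounds denominators in \cite[Proposition 6.3]{Bir19}. The maps $\varphi$ repackage the $\Qq$-linear functions of \cite{Nak16} and \cite[Section 5]{HLS19}. Our contribution is to combine these so that the local argument proves the whole theorem.

\section{Preliminaries}\label{sec: prelim}

\subsection{Notation and definitions}

Our terminology for pairs and the minimal model program (MMP) is that of \cite{KM98}. Varieties are normal and quasi-projective, and contractions are projective. The boundary of an lc pair is effective, while that of a sub-lc sub-pair need not be. We write $B^h$ and $B^v$ for the horizontal and vertical parts of a divisor $B$ over the base. A b-divisor is \emph{base-point-free} if it descends to a base-point-free Cartier divisor on some model.

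\begin{defn}
An \emph{lc-trivial fibration} $f\colon(X,B)\to Z$ is a contraction $f$ together with a sub-pair $(X,B)$ that is lc over the generic point of $Z$ and satisfies $K_X+B\sim_{\Rr,Z}0$.
\end{defn}

Thus $B^h\geq0$, which is the standing assumption of \cite[Definition 2.2]{HLX25}. The coefficients of $B^v$ are arbitrary real numbers.

\begin{defn}[{cf. \cite[Definition 2.3]{HLX25}}]
Let $f\colon(X,B)\to Z$ be an lc-trivial fibration, and fix compatible canonical divisors on the models of $X$ and of $Z$. Consider contractions $f'\colon X'\to Z'$ lying over $f$, with $X'\to X$ and $Z'\to Z$ projective birational and $Z'$ smooth. Let $K_{X'}+B'$ be the pullback of $K_X+B$. For a prime divisor $D$ on $Z'$, put
\[
t_D(B):=\sup\{t\in\Rr\mid (X',B'+tf'^*D)\text{ is sub-lc over the generic point of }D\}.
\]
This number does not depend on $f'$, and is unchanged if $(X,B)$ is replaced by a crepant birational sub-pair over $Z$. The \emph{discriminant b-divisor} is $\Bb(B):=\sum_D(1-t_D(B))D$. The \emph{moduli part} $\Mm(B)$ is the b-divisor on $X$ whose coefficient along a prime divisor $E$ over $X$ is the coefficient of $E$ in
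\begin{equation}\label{eq: moduli}
K_{X'}+B'-f'^*\bigl(K_{Z'}+\Bb(B)_{Z'}\bigr)
\end{equation}
for every sufficiently high $f'$.
\end{defn}

\begin{defn}
A \emph{perturbation} is a $\Qq$-linear map $\varphi\colon\Rr\to\Rr$ with $\varphi(1)=1$. It is \emph{$\epsilon$-small} on a set $\Gamma$ if $|\varphi(\gamma)-\gamma|<\epsilon$ for all $\gamma\in\Gamma$. For an $\Rr$-divisor or b-divisor $G$, we write $G^\varphi$ for the result of applying $\varphi$ to each coefficient of $G$.
\end{defn}

A perturbation can be prescribed freely on the elements other than $1$ of a $\Qq$-basis of $\Rr$ containing $1$. For real numbers $r_j$ and $\Qq$-divisors $G_j$ we have
\[
\Bigl(\sum r_jG_j\Bigr)^\varphi=\sum\varphi(r_j)G_j.
\]
Hence $G\mapsto G^\varphi$ is additive and fixes $\Qq$-divisors, in particular canonical divisors. Taking the $G_j$ Cartier or principal, we see that it preserves $\Rr$-Cartier divisors and $\Rr$-linear equivalence, and commutes with pullback. We will use two consequences freely:
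\begin{itemize}
\item if $K_X+B\sim_{\Rr,Z}0$, then $K_X+B^\varphi\sim_{\Rr,Z}0$;
\item if $(X,B)$ and $(Y,B_Y)$ are crepant, then so are $(X,B^\varphi)$ and $(Y,B_Y^\varphi)$.
\end{itemize}

The next lemma is well known, and is needed only for the easy direction of Theorem \ref{thm: main}.

\begin{lem}\label{lem: rational}
If $f\colon(X,B)\to Z$ is an lc-trivial fibration and $B^h$ is a $\Qq$-divisor, then $\Mm(B)$ has rational coefficients.
\end{lem}

\begin{proof}
Take a perturbation $\varphi$ with values in $\Qq$. Then $B-B^\varphi$ is vertical and $\Rr$-linearly trivial over $Z$. Write $B-B^\varphi=f^*L+\sum r_j\ddiv(u_j)$ with the $r_j$ linearly independent over $\Qq$. Each $\ddiv(u_j)$ is then vertical, so $u_j$ is regular on the generic fibre and lies in $\mathbb C(Z)$. Thus $B=B^\varphi+f^*P$ for an $\Rr$-Cartier divisor $P$. It follows that $t_D(B)=t_D(B^\varphi)-\mult_DP$ for every $D$ over $Z$, so $\Mm(B)=\Mm(B^\varphi)$ by \eqref{eq: moduli}. Finally, the thresholds of the $\Qq$-divisor $B^\varphi$ are rational.
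\end{proof}

\subsection{Results on usual pairs}\label{sec: results}

\begin{thm}[{Global ACC, \cite[Theorem 1.5]{HMX14}}]\label{thm: acc}
Given a positive integer $d$ and a DCC set $\Gamma\subset[0,1]$, there is a finite subset of $\Gamma$ containing the coefficients of every projective lc pair $(X,\Delta)$ of dimension $d$ with coefficients in $\Gamma$ and $K_X+\Delta\equiv0$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{Nak16}}]\label{thm: nak}
Let $n$ be a positive integer, and let $r=(r_1,\dots,r_c)\in\Rr_{>0}^c$ with $1,r_1,\dots,r_c$ linearly independent over $\Qq$. Let $\ell_1,\dots,\ell_m$ be affine functions on $\Rr^c$ with rational coefficients and $\ell_i(r)\geq0$. Then there is $\delta>0$ with the following property.

Suppose that $X$ is $\Qq$-factorial, $\dim X\leq n$, the $D_i$ are effective Weil divisors on $X$, and $(X,\sum\ell_i(r)D_i)$ is lc. Then $(X,\sum\ell_i(x)D_i)$ is lc for every $x$ obtained from $r$ by changing one coordinate by at most $\delta$.
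\end{thm}

Nakamura fixes the dimension and varies the last coordinate; we have taken the least of the finitely many resulting constants.

For a contraction $W\to T$, a vertical divisor $N$ is \emph{very exceptional} over $T$ if every prime divisor on $T$ is the image of a prime divisor on $W$ that is not a component of $N$.

\begin{thm}[{\cite[Theorems 3.4 and 3.5]{Bir12}}]\label{thm: birkar}
Let $(W,\Delta)$ be a $\Qq$-factorial dlt pair and $W\to T$ a contraction. Suppose that $K_W+\Delta\sim_{\Rr,T}N^+-N^-$, where $N^+,N^-\geq0$ have no common component. A $(K_W+\Delta)$-MMP over $T$ with scaling of an ample divisor contracts $N^+$ after finitely many steps in each of the following cases:
\begin{enumerate}
\item $W\to T$ is birational and $N^+$ is exceptional over $T$;
\item $N^-=0$ and $N^+$ is very exceptional over $T$.
\end{enumerate}
\end{thm}

\section{Uniform perturbation of canonical bundle formulas}

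Theorem \ref{thm: nak} does not apply directly to the sub-pair that defines $t_D(B)$, since its dimension is unbounded and its vertical coefficients are uncontrolled and may be negative. The next two lemmas remove these obstacles.

\begin{lem}\label{lem: codim}
Given a positive integer $n$ and a finite set $\Gamma\subset[0,1]$, there is $\epsilon>0$ with the following property. Let $(X,\Delta)$ be an lc pair of any dimension with coefficients in $\Gamma\cup\{1\}$, and let $\varphi$ be a perturbation that is $\epsilon$-small on $\Gamma$. Then $\Delta^\varphi\geq0$, and $(X,\Delta^\varphi)$ is lc outside a closed subset of codimension greater than $n$.
\end{lem}

\begin{proof}
We take $\epsilon$ below every positive element of $\Gamma$, so that $\Delta^\varphi\geq0$.

Suppose first that $\dim X\leq n$. Passing to a dlt modification \cite[Corollary 3.6]{Bir12}, which keeps the coefficients in $\Gamma\cup\{1\}$, we may assume that $X$ is $\Qq$-factorial. Choose a basis $1,r_1,\dots,r_c$ of the $\Qq$-span of $\Gamma\cup\{1\}$ with all $r_j\in\Gamma$, and write the elements of $\Gamma\cup\{1\}$ as $\ell_i(r)$, with $\ell_i$ rational affine functions. Then
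\[
\Delta=\sum\ell_i(r)D_i,\qquad \Delta^\varphi=\sum\ell_i\bigl(\varphi(r_1),\dots,\varphi(r_c)\bigr)D_i
\]
for reduced divisors $D_i$. If $c=0$ there is nothing to prove. Otherwise, let $\delta$ be as in Theorem \ref{thm: nak}. Since log canonicity is a convex condition, $(X,\sum\ell_i(x)D_i)$ is lc whenever $\sum|x_j-r_j|\leq\delta$. So $(X,\Delta^\varphi)$ is lc provided that $\epsilon\leq\delta/c$.

For $\dim X>n$ we keep the same $\epsilon$ and use induction on $\dim X$. Let $T$ be the non-lc locus of $(X,\Delta^\varphi)$, and let $H$ be a general hyperplane section of $X$. By Bertini's theorem applied on a log resolution, $(H,\Delta|_H)$ is an lc pair with coefficients in $\Gamma\cup\{1\}$, we have $(\Delta|_H)^\varphi=\Delta^\varphi|_H$, and the non-lc locus of $(H,\Delta^\varphi|_H)$ is $T\cap H$. A component of $T$ of codimension at most $n$ would have positive dimension. It would therefore meet $H$ in a nonempty set of codimension at most $n$ in $H$, contrary to the induction hypothesis.
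\end{proof}

\begin{lem}\label{lem: model}
Let $f\colon(X,B)\to Z$ be an lc-trivial fibration with $Z$ smooth, and let $D\subset Z$ be a prime divisor with $t_D(B)=0$. After shrinking $Z$ around the generic point of $D$, there is an lc pair $(Y,B_Y)$, projective over $Z$, such that
\begin{enumerate}
\item $(Y,B_Y)$ is crepant birational to $(X,B)$ over $Z$,
\item each coefficient of $B_Y$ is $1$ or a coefficient of $B^h$, and
\item some component of $B_Y$ of coefficient $1$ maps onto $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h\colon W\to X$ be a log resolution of $X$ and $\Supp B\cup\Supp f^*D$. Write $K_W+B_W=h^*(K_X+B)$ and $F:=h^*f^*D$. Shrink $Z$ so that all vertical components of $B_W$, $\Exc(h)$, and $F$ map onto $D$. Since $t_D(B)=0$, all coefficients of $B_W$ are at most $1$, and some component $S$ of $F$ has coefficient exactly $1$ in $B_W$. Put
\[
\Delta:=h^{-1}_*B^h+\Exc(h)^h+F_{\mathrm{red}},\qquad N:=\Delta-B_W.
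\]
Then $(W,\Delta)$ is log smooth and dlt, and $N\geq0$. Moreover, $N^h$ is exceptional over $X$, and $N^v$ is supported on $F$ and does not contain $S$. We have $K_W+\Delta\sim_{\Rr,Z}N$, so an MMP for $K_W+\Delta$ over $X$ or over $Z$ can contract only components of $N$. In particular, it never contracts $S$.

For $s\gg0$ the divisor $sF-N^v$ is effective, and
\[
K_W+\Delta\sim_{\Rr,X}N^h-(sF-N^v).
\]
By Theorem \ref{thm: birkar}(1), finitely many steps of an MMP over $X$ contract $N^h$. On the resulting model, the transform of $N$ lies over $D$ and does not contain the transform of $S$, so it is very exceptional over $Z$. By Theorem \ref{thm: birkar}(2), a further MMP over $Z$ contracts it.

We obtain a birational contraction $W\dashrightarrow Y$ over $Z$ under which $\Delta$ and $B_W$ have the same pushforward $B_Y$. The pair $(Y,B_Y)$ is dlt and satisfies (2), and the transform of $S$ gives (3). Finally, write $K_W+B_W$ as the pullback of an $\Rr$-Cartier divisor $L$ on $Z$ plus $\sum r_j\ddiv(u_j)$. Pushing forward gives the same expression for $K_Y+B_Y$. Hence the two divisors have the same pullback to a common resolution, which is (1).
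\end{proof}

\begin{thm}\label{thm: commute}
Given a positive integer $d$ and a finite set $\Gamma\subset[0,1]$, there is $\epsilon>0$ with the following property. Let $f\colon(X,B)\to Z$ be an lc-trivial fibration of relative dimension $d$ with horizontal coefficients in $\Gamma$, and let $\varphi$ be a perturbation that is $\epsilon$-small on $\Gamma$. Then $f\colon(X,B^\varphi)\to Z$ is an lc-trivial fibration, and
\[
\Bb(B^\varphi)=\Bb(B)^\varphi,\qquad \Mm(B^\varphi)=\Mm(B)^\varphi.
\]
\end{thm}

\begin{proof}
Take $\epsilon$ from Lemma \ref{lem: codim} with $n=d+1$. In a variety of dimension $d+\dim Z$, a closed subset of codimension greater than $d+1$ has dimension at most $\dim Z-2$. So it dominates neither $Z$ nor a divisor on $Z$.

Over a dense open subset of $Z$, the pair $(X,B)$ is lc with coefficients in $\Gamma$. By Lemma \ref{lem: codim}, $(X,B^\varphi)$ is lc over the generic point of $Z$. As $K_X+B^\varphi\sim_{\Rr,Z}0$, it defines an lc-trivial fibration.

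We claim that for every prime divisor $D$ over $Z$,
\begin{equation}\label{eq: threshold}
t_D(B^\varphi)=\varphi\bigl(t_D(B)\bigr).
\end{equation}
Replace $Z$ by a smooth model containing $D$, replace $X$ by the normalized main component of the base change, and replace $B$ by its crepant pullback. This does not change the generic fibre, so the horizontal coefficients remain in $\Gamma$. Let $t:=t_D(B)$. Since
\[
(B+tf^*D)^\varphi=B^\varphi+\varphi(t)f^*D,
\]
replacing $B$ by $B+tf^*D$ subtracts $\varphi(t)$ from both sides of \eqref{eq: threshold}. We may thus assume that $t_D(B)=0$.

Let $(Y,B_Y)$ be given by Lemma \ref{lem: model}. Its coefficients lie in $\Gamma\cup\{1\}$, so by Lemma \ref{lem: codim} the pair $(Y,B_Y^\varphi)$ is lc over the generic point of $D$. It has a component of coefficient $\varphi(1)=1$ mapping onto $D$, so its threshold at $D$ is exactly $0$. Since it is crepant to $(X,B^\varphi)$, we get $t_D(B^\varphi)=0$. This proves \eqref{eq: threshold}.

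As $\varphi(1-t)=1-\varphi(t)$, the claim says that $\Bb(B^\varphi)=\Bb(B)^\varphi$. Applying $\varphi$ to \eqref{eq: moduli} then gives $\Mm(B^\varphi)=\Mm(B)^\varphi$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Assume Conjecture \ref{conj: ps} in relative dimension $d$, and let $\Gamma\subset[0,1]$ be a DCC set. Every horizontal coefficient of an lc-trivial fibration appears on a general fibre, which is a projective lc pair with numerically trivial log canonical divisor. By Theorem \ref{thm: acc}, we may therefore assume that $\Gamma$ is finite. Let $\epsilon$ be as in Theorem \ref{thm: commute}.

Choose a basis $1,r_1,\dots,r_c$ of the $\Qq$-span of $\Gamma\cup\{1\}$, and extend it to a $\Qq$-basis of $\Rr$. For $x\in\Rr^c$, let $\varphi_x$ be the perturbation that sends each $r_j$ to $x_j$ and fixes all other basis elements. Then $\varphi_x$ depends affinely on $x$, and it is the identity for $x=r:=(r_1,\dots,r_c)$. Choose points $q_0,\dots,q_c\in\Qq^c$, so close to $r$ that each $\varphi_i:=\varphi_{q_i}$ is $\epsilon$-small on $\Gamma$, and such that
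\[
r=\sum_{i=0}^c a_iq_i,\qquad a_i\in(0,1],\qquad\sum_{i=0}^c a_i=1.
\]
Then $\sum a_i\varphi_i=\mathrm{id}_{\Rr}$, and $\Gamma':=\bigcup_i\varphi_i(\Gamma)$ is a finite subset of $\Qq$. All these choices depend only on $d$ and $\Gamma$.

Now let $f\colon(X,B)\to Z$ be an lc-trivial fibration of relative dimension $d$ with horizontal coefficients in $\Gamma$. By Theorem \ref{thm: commute}, each $f\colon(X,B^{\varphi_i})\to Z$ is an lc-trivial fibration with horizontal coefficients in $\Gamma'$, and
\[
\Mm(B)=\sum_{i=0}^c a_i\,\Mm(B)^{\varphi_i}=\sum_{i=0}^c a_i\,\Mm(B^{\varphi_i}).
\]
Conjecture \ref{conj: ps} provides $I=I(d,\Gamma')$ such that every $I\Mm(B^{\varphi_i})$ is base-point-free. So Conjecture \ref{conj: li} holds with this $I$ and $\Gamma_0=\{a_0,\dots,a_c\}$.

Conversely, assume Conjecture \ref{conj: li} in relative dimension $d$, and let $\Gamma\subset\Qq$ be finite. Horizontal coefficients lie in $[0,1]$, so we may assume that $\Gamma\subset[0,1]$. Let $I$ and $\Gamma_0$ be given by Conjecture \ref{conj: li}. Moving a basis of the $\Qq$-span of $\Gamma_0\cup\{1\}$ to nearby rational numbers, we find a perturbation $\varphi$ and a positive integer $m$, depending only on $\Gamma_0$, with $m\varphi(\Gamma_0)\subset\mathbb Z_{>0}$.

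Let $\Mm$ be a moduli part as in Conjecture \ref{conj: ps}, and write $I\Mm=\sum a_i\Dd_i$ with $a_i\in\Gamma_0$ and $\Dd_i$ base-point-free. The $\Dd_i$ are integral, and $\Mm^\varphi=\Mm$ by Lemma \ref{lem: rational}. Applying $\varphi$ gives
\[
mI\Mm=\sum m\varphi(a_i)\Dd_i.
\]
This is a positive integral combination of base-point-free b-divisors, so it is base-point-free.
\end{proof}

\begin{rem}
With the notation of the first half of the proof, the tuples $(\varphi_x(\gamma))_{\gamma\in\Gamma}$ fill out the smallest rational affine subspace containing $(\gamma)_{\gamma\in\Gamma}$. By Theorem \ref{thm: commute}, the discriminant b-divisor and the moduli part of $B^{\varphi_x}$ are affine functions of $x$ on a neighbourhood of $r$ that depends only on $d$ and $\Gamma$. So the argument also gives, unconditionally, a uniform rational polytope for canonical bundle formulas as in \cite[Theorem 3.4]{HLX25}.
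\end{rem}

\end{document}
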